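\documentclass[12pt,notitlepage]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Every group has universal acylindrical actions for finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An element of a group is generalized loxodromic if it is loxodromic for some acylindrical action on a hyperbolic space. Osin asked whether one action can serve for all such elements, and Abbott showed that in general it cannot. We prove that the obstruction is never finite: in any group, any finitely many generalized loxodromic elements are loxodromic for a single acylindrical action. We also show that infinite obstructions of Abbott's type disappear when acylindricity is relaxed to weak proper discontinuity (WPD). Namely, let $\Sigma$ be a set of generalized loxodromic elements of a countable group. If each acylindrical action makes only finitely many elements of $\Sigma$ loxodromic, then all elements of $\Sigma$ are loxodromic and WPD for one action on a quasi-tree.
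\end{abstract}

\section{Introduction}

Let a group $G$ act by isometries on a geodesic hyperbolic space $X$. The action is \emph{acylindrical} if for each $\epsilon>0$ there are $L$ and $N$ such that, whenever $d(x,y)\geq L$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $\epsilon$. An element $g$ is \emph{elliptic} if its orbits are bounded, and \emph{loxodromic} if its translation length $\tau(g)=\lim d(x,g^nx)/n$ is positive. In an acylindrical action there are no other possibilities \cite{B}. A loxodromic element $g$ is \emph{WPD} \cite{BF} if for all $x$ and $\epsilon$ there is an $n$ such that only finitely many elements move both $x$ and $g^nx$ by at most $\epsilon$.

Osin \cite{O} calls $g$ \emph{generalized loxodromic} if it is loxodromic for some acylindrical action. He shows that this is the same as being loxodromic and WPD for some action. He asks whether every finitely generated group has a \emph{universal acylindrical action}, that is, one for which all its generalized loxodromic elements are loxodromic. Such actions exist for hierarchically hyperbolic groups \cite{ABD} and for Coxeter groups \cite{CCT}. Abbott \cite{A} shows that Dunwoody's inaccessible group has none, and further negative results appear in \cite{ABO,AH}. This led Genevois \cite{G} and Zbinden \cite{Z} to study \emph{universal WPD actions}, for which every generalized loxodromic element is loxodromic and WPD.

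The positive results all begin with a geometry for $G$ that already sees every element in question. In a general group, two generalized loxodromic elements come with two unrelated actions, and the product of the two spaces is not hyperbolic. Our first theorem shows that no common geometry is needed.

\begin{theorem}\label{thm:finite}
Let $G$ be any group, and let $g_1,\dots,g_n$ be generalized loxodromic elements of $G$. Then $G$ has an acylindrical action on a quasi-tree for which every $g_i$ is loxodromic.
\end{theorem}

Two elements of infinite order are \emph{commensurable} if they have conjugate non-trivial powers. A generalized loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$, which contains its centralizer \cite{DGO}. Theorem \ref{thm:finite} and \cite[Theorem 6.8]{DGO} give the following.

\begin{corollary}
If $g_1,\dots,g_n$ are pairwise non-commensurable generalized loxodromic elements of $G$, then the collection $\{E(g_1),\dots,E(g_n)\}$ is hyperbolically embedded in $G$.
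\end{corollary}

Thus Dehn filling can be performed on all of these elements at once.

Abbott's proof produces an infinite sequence of generalized loxodromic elements such that each acylindrical action makes only finitely many of them loxodromic. Our second theorem shows that every such sequence, in every countable group, is realized by one action with the WPD property.

\begin{theorem}\label{thm:infinite}
Let $\Sigma$ be a subset of a countable group $G$. Suppose that each $g\in\Sigma$ is loxodromic for some acylindrical action on a hyperbolic space for which only finitely many elements of $\Sigma$ are loxodromic. Then $G$ has an action on a quasi-tree for which every element of $\Sigma$ is loxodromic and WPD.
\end{theorem}

\begin{corollary}
In a countable group, every infinite set of generalized loxodromic elements has an infinite subset whose elements are loxodromic and WPD for a single action on a hyperbolic space.
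\end{corollary}

Indeed, either some acylindrical action provides the subset, or Theorem \ref{thm:infinite} applies to the whole set. We do not settle whether every countable group has a universal WPD action; see the end of the paper.

Both theorems come from Proposition \ref{prop:combine}, which merges two actions on quasi-trees $X_1$ and $X_2$ into one, with absolute constants. We cone off a family of staircase paths in $X_1\times X_2$, called leaves. Each axis that we wish to preserve emits a flux, and a leaf turns whenever a fixed amount of flux has crossed it. There are enough leaves to make the coned-off space a quasi-tree. Because the factors are not trees, flux is not exactly conserved. However, it is lost only where a disc diagram fails to be flat, and the Gauss--Bonnet formula pays for the loss. This keeps the axes from collapsing.

For actions on trees, resolving the crossings of two splittings is classical; see Dunwoody's tracks \cite{D} and Guirardel's core \cite{Gu}. Our input quasi-trees are those of Bestvina, Bromberg and Fujiwara \cite{BBF}.

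\section{Standard actions}

Throughout, $C$ denotes an absolute constant, whose value may change from one occurrence to the next. We write $(x|y)_p$ for the Gromov product.

\begin{definition}
Let $g_1,\dots,g_n$ be pairwise non-commensurable generalized loxodromic elements, and put $E_i=E(g_i)$. A \emph{standard action} for these elements is an action on a connected graph $X$, whose edges have a common length at most $1$, together with points $p_i\in X$, such that the following hold. We call the cosets $hE_i$ \emph{lines}, and say that the points of $hE_ip_i$ lie on the line $hE_i$.
\begin{description}
\item[(S1)] Every path from $x$ to $y$ comes within distance $1$ of every point of every geodesic from $x$ to $y$.
\item[(S2)] We have $0<\tau(g_i)\leq1$ and $|d(p_i,g_i^kp_i)-k\tau(g_i)|\leq1$ for all $k\geq0$. The set $E_ip_i$ lies in the $1$-neighborhood of $\langle g_i\rangle p_i$.
\item[(S3)] If $x,x'$ lie on one line and $y,y'$ on another, then
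\[|d(x,y)+d(x',y')-d(x,y')-d(x',y)|\leq1.\]
\end{description}
\end{definition}

These conditions survive scaling the metric down. Condition (S1) is the bottleneck property, which characterizes quasi-trees \cite{M}. Condition (S3) says that distinct lines do not fellow travel.

Conditions (S2) and (S3) imply that $g_i$ is WPD. Indeed, if $h$ moves $p_i$ and $g_i^kp_i$ by at most $\epsilon$ and $k$ is large, then (S3) forces $h\in E_i$, and $E_i$ acts properly.

Under (S1) there is a map $q$ from $X$ onto the vertex set of a simplicial tree with unit edges that changes distances by at most $C$; compare \cite{K}. To construct it, fix $o\in X$. The vertices at depth $k$ are the path components of $\{x:d(o,x)\geq k\}$, and edges come from inclusion. We send $x$ to its component at depth $\lfloor d(o,x)\rfloor$. By (S1), the greatest depth at which $x$ and $y$ share a component is within $C$ of $(x|y)_o$, which proves the claim. We use this map for routine estimates without further comment.

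\begin{lemma}\label{lem:isolate}
Let $g_1,\dots,g_n$ be pairwise non-commensurable loxodromic WPD elements for an action of $G$ on a hyperbolic space $S$. Let $F$ be a finite set of elements of infinite order, none commensurable with any $g_i$. Then there is an acylindrical standard action for $g_1,\dots,g_n$ in which the elements of $F$, and all elements that are elliptic on $S$, are elliptic.
\end{lemma}

\begin{proof}
Regard each coset $Y=hE_i$ as a copy of a locally finite Cayley graph of $E_i$. The orbits of these cosets in $S$ are uniform quasi-lines with uniformly bounded projections to one another, and they satisfy the projection axioms \cite{BBF,DGO}. We use the following facts from \cite{BBF} and \cite[Section 6]{BBFS}. After a bounded change of the projections, and for all large $K$, there is a quasi-tree $X_K$ containing the cosets on which $G$ acts, and
\[\tfrac14\sum_Y d_Y(x,y)_K\leq d(x,y)\leq2\sum_Yd_Y(x,y)_K+3K.\]
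Here $d_Y$ is the distance between projections to $Y$, and the subscript means that terms smaller than $K$ are omitted. Moreover, the action is acylindrical if the stabilizers act on the cosets uniformly acylindrically and the common stabilizer of two distinct cosets has uniformly bounded order. Both conditions hold here.

The cosets are uniform quasi-lines in $X_K$ with bounded mutual projections, so $X_K$ becomes standard after scaling. The non-zero terms of the sum correspond to subsegments of a geodesic in $S$ with bounded overlaps. The sum is therefore bounded in terms of distance in $S$, and elements elliptic on $S$ remain elliptic.

It remains to show that for $f\in F$ the numbers $d_Y(x,f^kx)$ are bounded independently of $Y$ and $k$, since we can then choose $K$ above the bound. Suppose they are not. Then geodesics $[x,f^kx]$ in $S$ follow the axis of a conjugate $g$ of some $g_i$ along arbitrarily long segments $J$. Fix $N$. For $0\leq j\leq N$, the element $f^j$ moves both ends of $[x,f^kx]$ by at most $Nd(x,fx)$. If $J$ is long, $f^j$ therefore carries the middle third of $J$ uniformly close to $J$. Hence $f^{-j}gf^j$ moves each point of that middle third by an amount bounded independently of $N$. For $N$ large, WPD forces two of these conjugates to coincide. Then a non-trivial power of $f$ lies in $E(g)$, a contradiction.
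\end{proof}

Our main task is to prove the following.

\begin{proposition}\label{prop:combine}
There is an absolute constant $c>0$ with the following property. Let $X_1$ and $X_2$ be standard actions of $G$ for finite sets $\Sigma_1$ and $\Sigma_2$. Suppose that the elements of $\Sigma_1$ are elliptic on $X_2$, and those of $\Sigma_2$ are elliptic on $X_1$. Then there are a standard action $X$ for $\Sigma_1\cup\Sigma_2$ and an equivariant map $\pi\colon X_1\times X_2\to X$ such that
\begin{description}
\item[(a)] $\tau_X(g)\geq c\,\tau_{X_i}(g)$ for all $g\in\Sigma_i$;
\item[(b)] $d(\pi z,\pi z')\leq\frac12d(z,z')+1$, where the product has the $\ell^1$-metric.
\end{description}
\end{proposition}

By (b), an element that is elliptic on both factors is elliptic on $X$.

\section{Leaves}

We keep the hypotheses of Proposition \ref{prop:combine}. Choose integers
\[r\ll r_1\ll r_2\ll\rho,\qquad R=20\rho,\qquad R'=10^6R,\qquad R'\ll\sigma\ll M,\]
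where $r$ is large and $\ll$ means that the number on the right is large in terms of those before it. These choices do not depend on the group or the actions, and the constants $C$ do not depend on them. Every definition made for one factor is also made for the other.

\subsection*{Roots and marks}

For $g\in\Sigma_1$, the group $E(g)$ has bounded orbits in $X_2$. Hence it has a vertex orbit $E(g)b_g$ of diameter at most $C$. For each line $A=hE(g)$, add to $X_2$ a new vertex, joined to every point of $hE(g)b_g$ by an edge of length $C$. At this vertex attach a segment of length $3R'$, the \emph{hair} of $A$. Its free end is the \emph{root} of $A$.

This gives a geodesic $G$-space $X_2^+$ containing $X_2$ isometrically. Fix a tree approximation $q\colon X_2\to T_2$. Extend it to $q\colon X_2^+\to T_2^+$, still with error $C$, where $T_2^+$ is obtained by attaching the hairs to $T_2$. Thus the lines of each factor have their roots in the enlargement of the other factor.

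Let $p$ be the point of $X_1$ associated with $g\in\Sigma_1$. The two ends of $\langle g\rangle p$ lie in distinct components $U^-$ and $U^+$ of the complement in $X_1^+$ of the closed $r$-ball about $p$. For each $h\in G$ we introduce a \emph{mark} with \emph{center} $hp$ and \emph{weight} $\tau(g)/[E(g):\langle g\rangle]$. It belongs to the line $hE(g)$, and its root is the root of that line. It \emph{separates} two points if one lies in $hU^-$ and the other in $hU^+$. We will use the following locality repeatedly:
\begin{equation}\label{eq:local}
\parbox{0.85\textwidth}{if $[x,y]$ stays farther than $r$ from the center of a mark, then the mark separates $x$ from $x'$ if and only if it separates $y$ from $x'$.}
\end{equation}
Let $\mu(x,x')$ be the set of marks that separate $x$ from $x'$ and whose centers are farther than $r_1$ from both points.

A \emph{branch} at $x\in X_1$ is a component of the complement in $X_1^+$ of the closed $r_2$-ball about $x$. Two points of one branch have Gromov product at least $r_2-C$ at $x$. Branches $B$ and $O$ are \emph{opposite} if $(u|v)_x\leq C_0$ for all $u\in B$ and $v\in O$. The absolute constant $C_0$ is chosen so that this holds whenever an edge of $T_1$ at $q(x)$ separates $q(B)$ from $q(O)$. For opposite branches, let $\nu(x;B,O)$ be the set of marks with center within $r_1$ of $x$ that separate $B$ from $O$. The $r$-ball of such a mark misses both branches, so this can be tested on any one point of each.

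\begin{lemma}\label{lem:marks}
\begin{description}
\item[(a)] The marks separating $x$ from $x'$ have centers within $C$ of $[x,x']$. Those with centers in a given ball of radius $t$ have total weight at most $C(t+1)$.
\item[(b)] If $x$ and $x'$ lie on a line $A$, then all marks in $\mu(x,x')$ belong to $A$, and their total weight is at least $d(x,x')-Cr_1$.
\item[(c)] If $B$ and $O$ are opposite at $x$, and $u\in B$ and $v\in O$, then
\[\mu(u,v)=\mu(u,x)\sqcup\nu(x;B,O)\sqcup\mu(x,v).\]
\end{description}
\end{lemma}

\begin{proof}
If a mark separates $x$ from $x'$, then $[x,x']$ follows its line for a distance $r-C$ on each side of the center. By (S3), two such marks with centers at most $r/2$ apart belong to the same line. In the situation of (b), this line is $A$. By (S2), each coset of $\langle g\rangle$ in a line contributes centers spaced at rate $\tau(g)$ along it. The choice of weights now gives (a) and (b).

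For (c), a mark with center within $r_1$ of $x$ lies in $\mu(u,v)$ exactly when it lies in $\nu(x;B,O)$. The $r$-ball of any other mark misses one of $[u,x]$ and $[x,v]$, and we apply \eqref{eq:local}.
\end{proof}

For a branch $\omega$ in one factor and a finite set $I$ of marks of the other, define the \emph{flux}
\[\Phi(\omega,I)=\operatorname{weight}\{m\in I:\operatorname{root}(m)\in\omega\}-\operatorname{weight}\{m\in I:\operatorname{root}(m)\notin\omega\}.\]
If $\omega$ and $\omega'$ are distinct branches at the same point, then
\begin{equation}\label{eq:two}
\Phi(\omega,I)+\Phi(\omega',I)\leq0.
\end{equation}

\subsection*{The definition of a leaf}

Consider points $z_0,\dots,z_n$ of $X_1\times X_2$, with $n\geq0$. Suppose that consecutive points are at least $10R'$ apart and differ in just one coordinate, and that this coordinate alternates. We call $s_j=(z_{j-1},z_j)$ a \emph{segment}. It is \emph{horizontal} or \emph{vertical} according as the first or the second coordinate varies. Its constant coordinate $y_j$ is its \emph{level}, and the branches at $y_j$ are its \emph{sides}. For $j>1$, the \emph{back side} $B_j$ is the side containing the relevant coordinate of $z_{j-2}$. For $j<n$, the \emph{forward side} $F_j$ is the one containing that of $z_{j+1}$.

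Some segments $s_j$ with $1<j<n$ may be declared \emph{flat}. A flat segment comes with a side $O_j$ which is opposite to $B_j$ and meets the original factor, and we require $F_j\in\{B_j,O_j\}$. We then put $\nu_j=\nu(y_j;B_j,O_j)$.

Suppose the varying coordinate of $s_j$ goes from $x$ to $x'$. Set
\[\mu_j=\begin{cases}\nu_{j-1}\sqcup\mu(x,x')&\text{if $s_{j-1}$ is flat and $F_{j-1}=O_{j-1}$},\\ \mu(x,x')&\text{otherwise}.\end{cases}\]
An \emph{interval} of $\mu_j$ is a subset obtained by restricting the distance from $x$ to the center to an interval. Initial and terminal intervals are defined accordingly.

Finally, suppose we are given numbers $a_j\in[0.4M,0.46M]$. For each side $\omega$ of $s_j$, put
\[D_j^-(\omega)=\begin{cases}a_j&\text{if }\omega=B_j,\\-a_j&\text{otherwise},\end{cases}\qquad D_j^+(\omega)=D_j^-(\omega)+\Phi(\omega,\mu_j).\]

\begin{definition}
These data form a \emph{leaf} if the following hold for every $j$, every side $\omega$ of $s_j$, and every interval $I$ of $\mu_j$.
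\begin{description}
\item[(L1)] We have $\Phi(\omega,I)\leq1.5M$. If $I$ is initial, then $D_j^-(\omega)+\Phi(\omega,I)\leq0.6M$. If $I$ is terminal and $j<n$, then $\Phi(F_j,I)\leq0.5M$.
\item[(L2)] If $j<n$, then $D_j^+(F_j)\leq a_{j+1}-M$ and $D_j^+(\omega)\leq M-a_{j+1}$.
\item[(L3)] If $s_j$ is not flat, both inequalities in (L2) hold with $\sigma$ to spare. If $s_j$ is flat, the second holds with $\sigma$ to spare for $\omega\notin\{B_j,O_j\}$.
\end{description}
\end{definition}

The set of leaves is $G$-invariant.

Each leaf has a \emph{trace} in $T_1\times T_2$. To obtain it, replace each coordinate $y$ by a vertex $\bar y$ within $C$ of $q(y)$, and each segment by the resulting geodesic. When $s_j$ is flat, we choose $\bar y_j$ to separate $q(B_j)$ from $q(O_j)$; a suitable median will do.

If $x$ and $x'$ lie on a line $A$ of $X_1$, we call $[q(x),q(x')]\times\{q(\operatorname{root}A)\}$ a \emph{core segment}, and give it the marks $\mu(x,x')$. On traces and core segments, we attach each mark to an edge of its segment nearest to the image of its center.

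\section{Loops made of leaves}

Let $Z=T_1^+\times T_2^+$, with the $\ell^1$-metric. A \emph{corner} of an edge path is a vertex at which it changes between horizontal and vertical.

Every closed edge path in $Z$ bounds a reduced disc diagram $\Delta$; see \cite{S}. Here \emph{reduced} means that two squares meeting along an edge have different images. Each dual curve of $\Delta$ therefore runs along a geodesic in one factor, and has both ends on the boundary. If the path is embedded, then $\Delta$ is a disc. Writing $n_v$ for the number of corners of squares at a vertex $v$, we then have the combinatorial Gauss--Bonnet formula \cite{MW}
\begin{equation}\label{eq:GB}
\sum_{v\in\partial\Delta}(2-n_v)+\sum_{v\notin\partial\Delta}(4-n_v)=4.
\end{equation}

A \emph{thick loop} is an embedded closed edge path $\gamma$ in $Z$ with a family of disjoint subpaths, called \emph{arcs}. Each arc is part of a trace or of a core segment, and the following condition holds.
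\begin{description}
\item[(T)] The $R$-ball about any point of an arc meets $\gamma$ in a single subpath of the same trace or core segment, with at most one corner. There is no corner within $R$ of an end of an arc.
\end{description}

\begin{proposition}\label{prop:loop}
Suppose a thick loop has $n$ arcs coming from traces, and that its remaining arcs carry marks of total weight $W$. Suppose it has $e$ edges and $k$ corners outside the arcs. Then
\[W+4M\leq1.7Mn+Mk+C\rho e.\]
\end{proposition}

\begin{proof}
Let $\Delta$ be a reduced diagram for the loop $\gamma$. The number $n_v$ is odd at the corners of $\gamma$, and even elsewhere. Define the \emph{excess} of $v$ to be $n_v-4$ at an interior vertex, $\max(n_v-3,0)$ at a corner, and $n_v-2$ at any other boundary vertex. It is even and non-negative. Call $v$ \emph{singular} if its excess is positive.

By (T), the dual curve starting at an edge of an arc has length greater than $\rho$. The vertex of the relevant tree that it reaches after $\rho$ steps is the \emph{probe} of the edge. Give a mark attached to this edge the sign $+1$ if the geodesic from the level of the edge to the image of its root passes through the probe, and the sign $-1$ otherwise. Marks on core segments have sign $-1$. Let $\Psi$ be the signed weight of the marks on the arcs that come from traces. We bound $\Psi$ from above and from below.

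\medskip\noindent\emph{Step 1: sides.} In this step and the next, we consider only arcs that come from traces. The points whose images lie at or beyond the probe of an edge all belong to one side of its segment. Call this the side of the edge. A mark of sign $+1$ has its root in this side.

Let $v$ be a vertex in the interior of an arc, not a corner. If $v$ is singular, we \emph{charge} it to itself. Otherwise, follow the path that leaves $v$ perpendicularly and goes straight through non-singular vertices. By (T), it does not reach $\partial\Delta$ within $\rho$ steps. If it reaches a singular vertex within $\rho$ steps, charge $v$ to the first one. If $v$ is not charged, the two edges of $\gamma$ at $v$ have the same probe.

The \emph{window} of a corner consists of the other vertices of $\gamma$ within $\rho$ of it. Vertices that are not corners and lie in no window are \emph{middle} vertices. By (T), two vertices charged to the same vertex lie on adjacent segments, and in the window of their common corner. For a corner $v$, put
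\[\kappa_v=2-n_v-(\text{total excess of the vertices to which its window is charged}).\]
This number is odd and at most $1$. The corner is \emph{regular} if $n_v\leq3$ and nothing in its window is charged.

Let $s=s_j$ be a segment, or the part of one lying in an arc. Let $t$ be the number of its charged middle vertices, and let $d_s\geq2t$ be the total excess of the vertices to which they are charged. These $t$ vertices cut $s$ into $t+1$ parts. Outside the windows, each part has a constant side. Cut the marks of $s$ into intervals at the corresponding positions, and let $\Phi_s$ be the sum of the fluxes of these intervals, each taken with the side of its part. Let $\omega_j$ be the side of the first part.

If the corner between $s_j$ and $s_{j+1}$ has $\kappa=1$, then the dual curves starting next to it run along the two segments. Hence the last part of $s_j$ has side $F_j$, and $\omega_{j+1}=B_{j+1}$.

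Call $s_j$ \emph{good} if both its corners lie in the arc, it is flat, $t=0$, and $\omega_j\in\{B_j,O_j\}$. Call a vertex of $\Delta$ \emph{bad} if it is one of the following:
\begin{itemize}
\item a singular vertex;
\item a vertex of $\gamma$ that is not in the interior of an arc of either kind;
\item a corner that is not regular, or that lies on a segment which is not good.
\end{itemize}
Put $\beta=\sum_{v\text{ bad}}(n_v+1)$. Lemma \ref{lem:marks}(a) gives
\begin{equation}\label{eq:compare}
\Psi\leq\sum_s\Phi_s+C\rho\beta.
\end{equation}

\medskip\noindent\emph{Step 2: the upper bound.} Let $s=s_j$ have both its corners in the arc, and let $\kappa$ belong to its final corner. Set
\[\Theta_s=D_j^-(\omega_j)+\Phi_s-Md_s+M\kappa-D_{j+1}^-(\omega_{j+1}).\]
We claim that
\begin{equation}\label{eq:theta}
\Theta_s\leq-0.1Md_s+M\min(\kappa+1,0).
\end{equation}
If $t=0$, the first two terms of $\Theta_s$ add up to $D_j^+(\omega_j)$. The claim then follows from the first inequality in (L2) when $\kappa=1$, and from the second when $\kappa\leq-1$. If $t\geq1$, then (L1) gives
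\[\Theta_s/M\leq\begin{cases}0.6+1.5(t-1)+0.5-d_s+1-0.4&\text{if }\kappa=1,\\ 0.6+1.5t-d_s+\kappa+0.46&\text{if }\kappa\leq-1,\end{cases}\]
and the claim follows from $d_s\geq2t\geq2$.

There are two situations in which $\Theta_s\leq-\sigma$.

The first is when $s$ is not good. If $t\geq1$, use \eqref{eq:theta}. If $t=0$, use (L3), noting that $\kappa=1$ forces $\omega_j=F_j$.

The second is when $s_j$ and $s_{j+1}$ are good but the corner $v$ between them is not regular. If $\kappa\leq-3$, use \eqref{eq:theta}. Otherwise $\kappa=-1$, $n_v=1$, and the window is charged to a single vertex. One half of the window then contains no singular vertex. Along that half, all dual curves begin in the direction of the other segment. Recall that the level of a flat segment in the trace separates its two distinguished sides. It follows that $\omega_j=F_j$ or $\omega_{j+1}=B_{j+1}$. By (L2), $\Theta_s$ is at most $2a_{j+1}-2M$ or $-2a_{j+1}$, respectively.

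For the two end parts of an arc we modify the definition. For the first part, replace the term $D_j^-(\omega_j)$ by $-1.1M$. For the last part, replace the last two terms by $-0.6M$. If the arc has no corner, do both. The same use of (L1) proves \eqref{eq:theta}, with the term involving $\kappa$ omitted for a last part. Summing along an arc, the terms $D^-$ cancel, and we get
\[\sum_s(\Phi_s-Md_s)+M\sum_v\kappa_v=1.7M+\sum_s\Theta_s.\]

Let $S_0$ be the total excess not accounted for in the numbers $d_s$ and $\kappa_v$. By \eqref{eq:GB}, we have $4\leq\sum\kappa_v-\sum d_s+k-S_0$. Putting $\Lambda=MS_0-\sum_s\Theta_s\geq0$, we obtain
\begin{equation}\label{eq:upper}
\sum_s\Phi_s\leq1.7Mn+Mk-4M-\Lambda.
\end{equation}
There are at most $e$ arcs. The two situations above therefore bound the number of non-good segments and non-regular corners by $C(\Lambda/\sigma+e)$. Together with \eqref{eq:theta}, this bounds the total excess in the same way. Hence
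\begin{equation}\label{eq:beta}
\beta\leq C(\Lambda/\sigma+e).
\end{equation}

\medskip\noindent\emph{Step 3: the lower bound.} We show that
\begin{equation}\label{eq:lower}
\Psi-W\geq-C\rho\beta.
\end{equation}
By symmetry it suffices to treat the marks of $X_1$. We will follow them through $\Delta$.

A \emph{row} is the strip of squares along a horizontal dual curve. Each end of a row is a vertical edge of $\gamma$, and we assign to it a point of $X_1^+$. If the edge lies in an arc, this point is the level of its segment, which for a core segment means the root. Otherwise it is any preimage of the first coordinate of the edge. A row with assigned points $x$ and $x'$ carries the marks $\mu(x,x')$. In addition, it carries $\nu_j$ whenever it ends on an edge of a flat segment $s_j$, in an arc, whose side is $O_j$. This is the same rule by which horizontal segments received their marks.

Call rows and horizontal segments of arcs \emph{pieces}. A row has two horizontal borders, and a segment is its own single border. Attach each mark of a piece to a nearest edge on each border, and call the result an \emph{occurrence} of the mark.

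A vertex that is not bad lies on at most two horizontal edges. Consider an occurrence of a mark $m$ at an edge from which no bad vertex can be reached by a horizontal path of length $2\rho$. The horizontal $2\rho$-neighborhood $N$ of this edge is then a path. It maps to a geodesic of $T_1^+$, since any two consecutive edges border a common row. By (T), at most one vertical segment of $\gamma$ touches $N$.

We claim that $m$ has exactly one occurrence on each side of $N$ within $Cr_1$ of the given edge. If no vertical segment touches $N$ within $\rho$ of the edge, the pieces on the two sides run together for a distance $\rho$ in both directions, and the claim follows from \eqref{eq:local}. Otherwise, let a vertical segment touch $N$ at a vertex $v$ within that distance. There are two cases.
\begin{itemize}
\item If $n_v\leq2$, then $N$ ends at $v$. The pieces on its two sides end at the same level, and leave it together for a distance at least $2\rho$. So either both carry the set $\nu_j$ of that vertical segment or neither does, and \eqref{eq:local} deals with the other marks.
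\item If $n_v=3$, then $v$ is a regular corner of a good vertical segment $s_j$. A single row runs along one side of $N$. On the other side, a row and a horizontal segment leave $v$ in different directions, one into $B_j$ and one into $O_j$. Only the piece entering $O_j$ carries $\nu_j$. The claim follows from Lemma \ref{lem:marks}(c) and \eqref{eq:local}.
\end{itemize}

Match these occurrences across $N$. Unmatched occurrences lie within horizontal distance $3\rho$ of a bad vertex. From a bad vertex $v$ there start at most $n_v+1$ maximal horizontal paths through vertices that are not bad. By Lemma \ref{lem:marks}(a), the unmatched occurrences therefore have total weight at most $C\rho\beta$.

Start from a mark on an arc, and alternately pass to the matched occurrence and cross a row. This chain ends at an unmatched occurrence or on an arc, and different chains have different ends. Chains of the first kind contribute at least $-C\rho\beta$ to $\Psi-W$.

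Consider a chain of the second kind. Consecutive rows in it share an edge, and $\Delta$ is reduced, so the chain traces a non-trivial geodesic $[y,y']$ in $T_2^+$. The first coordinates of its two end edges are within $Cr_1$ of each other. By (T), $d(y,y')>2\rho$. The first $\rho$ rows of the chain, counted from either end, are those crossed by the dual curve starting at that end. Indeed, that curve stays within $Cr_1$ of the chain, and each side of each path $N$ borders at most one row. So the two probes are the points of $[y,y']$ at distance $\rho$ from its ends. The projection of the root of $m$ to $[y,y']$ is at least $\rho$ from one of the ends, and at that end $m$ has sign $+1$. The chain thus makes a non-negative contribution. This proves \eqref{eq:lower}.

Combining \eqref{eq:compare}, \eqref{eq:upper}, \eqref{eq:beta} and \eqref{eq:lower} gives
\[W+4M+\Lambda\leq1.7Mn+Mk+C\rho(\Lambda/\sigma+e).\]
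Since $\sigma\geq C\rho$, the proposition follows.
\end{proof}

The strict inequality $1.7+2<4$ prevents a leaf from returning close to itself.

\begin{lemma}\label{lem:embedded}
If two vertices of a trace are at distance at most $R'$ in $Z$, then the part of the trace between them has length at most $R'$.
\end{lemma}

\begin{proof}
Let $\gamma_0$ be a shortest subpath violating the statement, with ends $u$ and $u'$. Two adjacent segments form a geodesic, and the outer two of three consecutive segments are more than $R'$ apart. So $\gamma_0$ contains at least two whole segments.

Choose $\ell\in\{R,10^2R,10^4R\}$ such that neither of the two partial end segments of $\gamma_0$ has length in $(\ell,100\ell]$. Delete those of length at most $\ell$, and call the result $\gamma_1$. Join the end of $\gamma_1$ to its start by a geodesic $\lambda$ that moves first in the same factor as the last segment of $\gamma_1$, and then in the other factor. Its length is at most $R'+2\ell$.

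If a vertex $w$ of $\gamma_1$ is within $R$ of $\lambda$, then $d(w,u)+d(w,u')\leq R'+6\ell$. Say $d(w,u)\leq R'$. By minimality, $d(w,u)$ is also the distance along $\gamma_0$, and $d(w,u')>R'$ unless $w=u$. Hence $w$ is within $6\ell$ of an end of $\gamma_1$, measured along the path.

Now erase loops from the path made of the last $7\ell$ edges of $\gamma_1$, then $\lambda$, then the first $7\ell$ edges. This path has at most two corners, and erasing loops does not increase their number. We obtain a thick loop whose only arc is $\gamma_1$ with $10\ell$ edges removed at each end. It has $k\leq2$ and $e\leq2R'$. Proposition \ref{prop:loop} gives $4M\leq3.7M+C\rho R'$, contrary to the choice of $M$.
\end{proof}

\section{Combining actions}

Let $Q$ be the graph with vertex set $X_1\times X_2$ and the following unit edges. The initial point $z_0$ of each leaf is joined to every point within distance $M$ of $z_0$, or of a geodesic representing a segment of the leaf. A single point is a leaf, so $Q$ is connected and
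\begin{equation}\label{eq:lip}
d_Q(z,z')\leq d(z,z')/M+1.
\end{equation}
The group $G$ acts on $Q$.

Using sections of the maps $q$, we regard vertices of $T_1\times T_2$ as vertices of $Q$. Each edge of $Q$ is \emph{realized} by a path in $T_1\times T_2$ made of part of a trace and at most $M+C$ further edges. This path stays within $Q$-distance $C$ of the edge.

\begin{lemma}\label{lem:fill}
Every vertex of a reduced disc diagram $\Delta$ in $T_1\times T_2$ is within $Q$-distance $C$ of the boundary.
\end{lemma}

\begin{proof}
Represent each edge of $T_i$ by the point of $X_i$ corresponding to one of its endpoints. Every square of $\Delta$ then gives a point of $X_1\times X_2$. Starting from any square, we build a leaf by walking along dual curves. We halt as soon as we are within $20R'$ of $\partial\Delta$ in $\Delta$. Until then, the two halves of the transverse dual curve determine two opposite sides of the current segment, which we call \emph{available}.

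Put $a_1=0.45M$. Suppose we are walking along $s_j$. Let $\mu^t$ be the set that $\mu_j$ would be if we ended the segment after $t$ steps, and put
\[P_t(\omega)=\max\Bigl\{D_j^-(\omega)+\Phi(\omega,\mu^t),\ -0.9M+\max_I\Phi(\omega,I)\Bigr\},\]
where $I$ ranges over the terminal intervals of $\mu^t$. We end the segment at the first time $t$ at which either
\begin{description}
\item[(i)] some available side has $P_t(\omega)\leq-0.55M-4\sigma$, or
\item[(ii)] some side has $P_t(\omega)\geq0.55M$.
\end{description}
This requires marks of weight at least $0.09M$, so the segment has length at least $M/C>10R'$.

By \eqref{eq:local} and Lemma \ref{lem:marks}(a), for $t'<t$ the set $\mu^{t'}$ agrees with the corresponding initial interval of $\mu^t$ up to weight $Cr_1$. Write $P$ for $P_t$ at the end of the segment. It follows that $P\leq0.55M+\sigma$, and that the first two conditions in (L1) hold. Moreover, for distinct sides,
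\begin{equation}\label{eq:pair}
P(\omega)+P(\omega')\leq\max\{D_j^-(\omega)+D_j^-(\omega'),\,-0.3M\}\leq0.
\end{equation}
If both values are given by the first term in the definition of $P$, this follows from \eqref{eq:two}. Otherwise, apply \eqref{eq:two} to the shorter of the two intervals involved. What remains is at most $-0.9M+0.55M+2\sigma\leq-0.3M$. In particular, if the sum in \eqref{eq:pair} exceeds $-0.3M$, then one of the two sides is $B_j$, and $P=D_j^+$ on both.

In case (i), we turn into the available side in question, declare $s_j$ not flat, and put $a_{j+1}=0.45M-2\sigma$. Since $D_j^+\leq P$, conditions (L2) and (L3) hold.

Suppose instead that (i) fails and $P(\lambda)\geq0.55M$ for a side $\lambda$. Every available side $\omega\neq\lambda$ then satisfies $P(\omega)+P(\lambda)>-4\sigma$. Thus $P(\lambda)=D_j^+(\lambda)$, and one of $\omega,\lambda$ is $B_j$.
\begin{itemize}
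\item If $\lambda=B_j$, let $F_j=O_j$ be an available side opposite to $B_j$. One exists, because the two available sides are separated by the tree edge labeling our dual curve.
\item If $\lambda\neq B_j$, the available sides must be $B_j$ and $\lambda$. Let $F_j=B_j$ and $O_j=\lambda$.
\end{itemize}
We turn into $F_j$, declare $s_j$ flat, and put $a_{j+1}=M-P(\lambda)$. By \eqref{eq:pair}, every side $\omega\neq\lambda$ has $P(\omega)\leq-P(\lambda)$. This gives (L2) and (L3).

In all cases $P(F_j)\leq-0.55M$, which gives the last condition in (L1). So the walk describes a leaf. By Lemma \ref{lem:embedded} it never revisits a square, and therefore it halts. Discard the last segment if it is shorter than $10R'$. The resulting leaf ends within $CR'$ of the boundary, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:tree}
The graph $Q$ satisfies (S1) with $C$ in place of $1$.
\end{lemma}

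\begin{proof}
By Lemma \ref{lem:fill}, there is an absolute constant $D\geq1$ such that a reduced diagram for the realization of any loop in $Q$ stays within $D$ of that loop. Let $m$ be a vertex on a geodesic from $u$ to $v$. Suppose some path from $u$ to $v$ avoids the $100D$-ball about $m$, and fill the resulting loop by such a diagram.

Color a vertex $w$ of the diagram according to whether $d_Q(u,w)>d_Q(u,m)$. Consider the edges within $50D$ of $m$ whose ends have different colors. They lie within $D$ of the geodesic, and hence within $5D$ of $m$. So every square contains an even number of them, and therefore so does the boundary path. But the realization of the geodesic contains an odd number, and the rest of the boundary contains none. This is a contradiction.
\end{proof}

For $g\in\Sigma_1$, with associated point $p$, put $z_g=(p,b_g)$. Define $z_g$ symmetrically for $g\in\Sigma_2$. The points of the line $hE(g)$ in $Q$ are those of $hE(g)z_g$.

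\begin{lemma}\label{lem:protect}
For each $k$ there is a number $L(k)$, depending only on $k$, with the following property. Let $z$ and $z'$ lie on a line $A$ in $Q$. Suppose that $d_Q(z,z')\leq k$, or that both points are within $Q$-distance $k$ of a line $A'\neq A$. Then $d(z,z')\leq L(k)$ in $X_1\times X_2$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $k$ and our fixed parameters. Let $\alpha$ be the core segment of $A$ determined by $z$ and $z'$, which we may assume is long. Move its two ends down to the foot of the hair of $A$.

Realize the given paths in $Q$, and in the second case join them by a core segment of $A'$. This connects the two resulting points by a path in $Z$ that does not enter the hair of $A$. The path consists of boundedly many \emph{long parts}, each contained in a trace or a core segment, and boundedly many other edges.

Follow this path. Whenever we are on a long part and come within $R'$ of a later long part, jump to the later one along a geodesic. In the new path, every vertex of a long part except its last is more than $R'$ from all later long parts. There are still boundedly many other edges. Choose an embedded path with the same ends inside its image. Close it up with $\alpha$ and two paths along the hair, to get an embedded loop.

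From $\alpha$ and the long parts, remove everything within $2R$ of their ends or of the other edges. Then trim the ends of the remaining subpaths so that no corner is within $R$ of an end. By Lemma \ref{lem:embedded}, only boundedly many edges are removed, and the subpaths remaining in our loop satisfy (T). So we have a thick loop in which the numbers of arcs, of outside edges and of outside corners are bounded. One of its arcs is $\alpha$ with bounded pieces removed from its ends. Proposition \ref{prop:loop} bounds $W$, and Lemma \ref{lem:marks} then bounds $d(z,z')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:combine}]
The parameters are now fixed, so we allow $C$ to depend on them. Let $g\in\Sigma_i$, and choose $m$ with $1\leq m\tau_{X_i}(g)\leq2$. By \eqref{eq:lip}, the points $w_j=g^{jm}z_g$ form a path in $Q$.

By Lemma \ref{lem:tree}, each vertex of a geodesic from $w_0$ to $w_l$ is within $C$ of some $w_j$. By Lemma \ref{lem:protect}, the indices belonging to consecutive vertices differ by at most $C$. Hence $l\leq Cd_Q(w_0,w_l)+C$. So the path is a quasi-geodesic with absolute constants, and
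\[\tau_{X_i}(g)/C\leq\tau_Q(g)\leq1.\]
By stability of quasi-geodesics, the function $j\mapsto d_Q(z_g,g^jz_g)$ is additive up to $C$ for $j\geq0$. It is therefore within $C$ of $j\tau_Q(g)$. By \eqref{eq:lip}, $E(g)z_g$ lies within $C$ of $\langle g\rangle z_g$. Thus (S2) holds with constant $C$.

If the expression in (S3) were large, two distinct lines would stay within $C$ of each other over a long distance, contradicting Lemma \ref{lem:protect}. So (S3) also holds with constant $C$. Let $X$ be $Q$, scaled down by a sufficiently small absolute factor, and let $\pi$ be the inclusion of the vertex set. Then $X$ is standard, (a) holds, and (b) follows from \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Commensurable elements are loxodromic for the same actions, so we may assume that the $g_i$ are pairwise non-commensurable. By Lemma \ref{lem:isolate}, it suffices to find one action for which they are all loxodromic and WPD.

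By induction, there is such an action for $g_1,\dots,g_{n-1}$. Lemma \ref{lem:isolate} gives a standard action for these elements in which $g_n$ is elliptic. It also gives a standard action for $g_n$ in which $g_1,\dots,g_{n-1}$ are elliptic. Apply Proposition \ref{prop:combine}.
\end{proof}

Each use of Proposition \ref{prop:combine} may shrink translation lengths by the factor $c$, so the induction above cannot simply be continued forever. The remedy is to combine the actions in the opposite order.

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $g_1,g_2,\dots\in\Sigma$ represent the commensurability classes that meet $\Sigma$. By Theorem \ref{thm:finite}, we may assume there are infinitely many. By hypothesis, $g_k$ is loxodromic for an acylindrical action in which all but finitely many $g_j$ are elliptic. Lemma \ref{lem:isolate} gives a standard action $Y_k$ for $g_k$ in which every $g_j$ with $j\neq k$ is elliptic.

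Enumerate $G=\{h_1,h_2,\dots\}$ and choose points $o_k\in Y_k$. Scale $Y_k$ down so that $d(o_k,h_jo_k)\leq1$ for all $j\leq k$.

For each $N$, put $X_{N,N}=Y_N$. For $k=N-1,\dots,1$, let $X_{k,N}$ be the result of applying Proposition \ref{prop:combine} to $Y_k$ and $X_{k+1,N}$. Part (b) shows inductively that the ellipticity hypotheses hold. The maps $\pi$ carry $(o_1,\dots,o_N)$ to a point $x_N\in X_{1,N}$. For all $h\in G$ and $k\leq N$,
\[d(x_N,hx_N)\leq2+\sum_{j=1}^\infty2^{1-j}d(o_j,ho_j)<\infty,\qquad\tau_{X_{1,N}}(g_k)\geq c^k\tau_{Y_k}(g_k).\]
Neither bound depends on $N$.

By the first bound, $G$ acts on an ultralimit $X$ of the pointed spaces $(X_{1,N},x_N)$. The tree approximations pass to the limit, so $X$ is a geodesic quasi-tree.

Fix $k$. By the second bound, some fixed power $g_k^m$ has translation length exceeding a large absolute constant in every $X_{1,N}$ with $N\geq k$. By (S2) and hyperbolicity, the distance from $x_N$ to $\langle g_k\rangle p_k$ is then at most $d(x_N,g_k^mx_N)+C$. After translating the points $p_k$ by powers of $g_k$, we may therefore assume that they define a point of $X$. Conditions (S2) and (S3) pass to the limit, and $\tau_X(g_k)\geq c^k\tau_{Y_k}(g_k)>0$. Hence every $g_k$ is loxodromic and WPD on $X$, and so is every element commensurable with one of them.
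\end{proof}

Our method depends on the elements of each family being elliptic in the other action. An element that is loxodromic on $X_1$, but is not commensurable with an element of $\Sigma_1$, is not guaranteed to remain loxodromic after the combination. Lemma \ref{lem:isolate} disposes of finitely many such elements, but not of all of them at once. We do not know whether every countable group has a universal WPD action.

\begin{thebibliography}{99}

\bibitem{A} C.~R. Abbott, Not all finitely generated groups have universal acylindrical actions, \emph{Proc. Amer. Math. Soc.} 144 (2016), 4151--4155.

\bibitem{ABO} C. Abbott, S.~H. Balasubramanya and D. Osin, Hyperbolic structures on groups, \emph{Algebr. Geom. Topol.} 19 (2019), 1747--1835.

\bibitem{ABD} C. Abbott, J. Behrstock and M.~G. Durham, Largest acylindrical actions and stability in hierarchically hyperbolic groups, \emph{Trans. Amer. Math. Soc. Ser. B} 8 (2021), 66--104.

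\bibitem{AH} C. Abbott and D. Hume, The geometry of generalized loxodromic elements, \emph{Ann. Inst. Fourier} 70 (2020).

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, \emph{Publ. Math. IH\'ES} 122 (2015), 1--64.

\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, Acylindrical actions on projection complexes, \emph{Enseign. Math.} 65 (2019), 1--32.

\bibitem{BF} M. Bestvina and K. Fujiwara, Bounded cohomology of subgroups of mapping class groups, \emph{Geom. Topol.} 6 (2002), 69--89.

\bibitem{B} B.~H. Bowditch, Tight geodesics in the curve complex, \emph{Invent. Math.} 171 (2008), 281--300.

\bibitem{CCT} C.~H. Cashen, M. Chu and J. Tao, Hyperbolic models and stability recognition for Coxeter groups, arXiv:2608.17036.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017).

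\bibitem{D} M.~J. Dunwoody, The accessibility of finitely presented groups, \emph{Invent. Math.} 81 (1985), 449--457.

\bibitem{G} A. Genevois, Coning-off CAT(0) cube complexes, arXiv:1603.06513.

\bibitem{Gu} V. Guirardel, C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres, \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005), 847--888.

\bibitem{K} A. Kerr, Tree approximation in quasi-trees, \emph{Groups Geom. Dyn.} 17 (2023).

\bibitem{M} J.~F. Manning, Geometry of pseudocharacters, \emph{Geom. Topol.} 9 (2005), 1147--1185.

\bibitem{MW} J.~P. McCammond and D.~T. Wise, Fans and ladders in small cancellation theory, \emph{Proc. London Math. Soc.} 84 (2002), 599--644.

\bibitem{O} D. Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016), 851--888.

\bibitem{S} M. Sageev, Ends of group pairs and non-positively curved cube complexes, \emph{Proc. London Math. Soc.} 71 (1995), 585--617.

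\bibitem{Z} S. Zbinden, Hyperbolic spaces that detect all strongly-contracting directions, arXiv:2404.12162.

\end{thebibliography}

\end{document}
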